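\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{xrem}{Remark}
\newtheorem*{ntt}{Notation}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\pmod}[1]{~(\mathrm{mod}~#1)}
\newcommand{\step}[1]{\medskip\noindent$\bullet$~\underline{Step #1}:}

\begin{document}

\title[On Kummer's conjecture]{On Kummer's conjecture and Euler--Kronecker constants of cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h^-(q)$ be the relative class number and $\gamma_q$ the Euler--Kronecker constant of the cyclotomic field of prime conductor $q$. We prove that
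\[ h^-(q)\sim 2q\Big(\frac{q}{4\pi^2}\Big)^{(q-1)/4}\qquad\text{and}\qquad \gamma_q\sim\log q \]
along a set of primes of relative density one. The first formula is Kummer's conjecture, and both statements were known only under the Elliott--Halberstam conjecture. We also show that Kummer's formula cannot hold along all primes unless there are only $O(x/\log^5x)$ Sophie Germain primes up to $x$. The main analytic input is a recent bilinear estimate of OpenAI, as extended by Hu, L\"u, Wang and Wu.
\end{abstract}
\maketitle

\section{Introduction}
In 1851, Kummer \cite{Ku} conjectured that the relative class number $h^-(q)$ of $\Q(\zeta_q)$, for $q$ an odd prime, is asymptotic to $G(q):=2q(q/4\pi^2)^{(q-1)/4}$. By the class number formula, this says that
\[ R(q):=\frac{h^-(q)}{G(q)}=\prod_{\substack{\chi\bmod q\\ \chi(-1)=-1}}L(1,\chi) \]
tends to $1$. Granville \cite{Gr} showed that this is false if both the Hardy--Littlewood conjecture and the Elliott--Halberstam conjecture (EH) are true. In the other direction, Murty and Petridis \cite{MP} proved that $R(q)$ lies between two positive constants for almost all primes, and that EH would give $R(q)\to1$ for almost all primes. See \cite{KLMSS} for a survey and for bounds on individual values.

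The situation is similar for Ihara's \emph{Euler--Kronecker constant} \cite{Ih},
\[ \gamma_q:=\gamma+\sum_{\chi\neq\chi_0}\frac{L'}{L}(1,\chi), \]
where $\gamma$ is Euler's constant. Fouvry \cite{Fo} found its average over all integer conductors. Ford, Luca and Moree \cite{FLM} showed that $\gamma_q\sim\log q$ for almost all primes, again assuming EH.

We remove EH from these results. The argument also applies to the residue $\kappa_q:=\prod_{\chi\ne\chi_0}L(1,\chi)$ of the zeta function of $\Q(\zeta_q)$.

\begin{thm}\label{thmA}
For every $\eps>0$, all but $O_\eps(x/\log^2x)$ primes $q\le x$ satisfy
\[ |R(q)-1|<\eps,\qquad \Big|\frac{\gamma_q}{\log q}-1\Big|<\eps,\qquad |e^{\gamma}\kappa_q\log q-1|<\eps. \]
In particular, Kummer's formula holds along a set of primes of relative density one.
\end{thm}

We can account for most of the exceptions. Call a set of primes \emph{thin} if it has $O_A(x/\log^Ax)$ elements up to $x$ for every $A>0$, and for $a=\pm1$ put
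\[ S_a(q):=\sum_{\substack{1\le k\le\log q\\ kq+a\text{ prime}}}\frac1k. \]

\begin{thm}\label{thmB}
As $q\to\infty$ outside a certain thin set of primes,
\begin{align*}
\log R(q)&=\tfrac12\big(S_1(q)-S_{-1}(q)\big)+o(1),\\
\gamma_q/\log q&=1-S_1(q)+o(1),\\
\log(e^\gamma\kappa_q\log q)&=S_1(q)+o(1).
\end{align*}
\end{thm}

\subsection{Primes in the classes $\pm1$}
As in \cite{Gr,MP,FLM}, the problem is to estimate sums over primes $p\equiv\pm1\pmod q$. The Bombieri--Vinogradov theorem handles $p>q^{2+\delta}$, and upper bound sieves suffice for $p<q^{1+\delta}$. EH was used for the primes in between. Even the Generalized Riemann Hypothesis gives no asymptotic formula below $q^2$.

We treat this range in Proposition \ref{propAP}. The input is the marked Type II estimate of OpenAI \cite{OA}, extended to other shifts by Hu, L\"u, Wang and Wu \cite{HLWW}. Both are preprints of 2026. We state the estimate as Theorem \ref{typeII} and use it without proof; the other tools in the proofs of Theorems \ref{thmA} and \ref{thmB} are classical.

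The estimate lets one replace a large prime factor by an integer free of small primes. In \cite{OA}, the sums left after this replacement are evaluated by a second correlation theorem, proved for a particular statistic of $p-1$. Our test functions carry an arbitrary sign for each $q$, so we argue differently. The replacement forces a symmetry on the factorizations of integers in the progression, and this symmetry alone determines their distribution (Lemma \ref{symlem}).

\subsection{Main corollaries}
We do not decide whether $R(q)\to1$ along all primes. However, a disproof now needs only a lower bound for prime pairs, and one much weaker than the expected order $x/\log^2x$.

\begin{cor}\label{corA}
We have $R(q)>1.02$ for all but $O(x/\log^5x)$ of the primes $q\le x$ for which $2q+1$ is prime. Hence Kummer's conjecture is false unless there are only $O(x/\log^5x)$ Sophie Germain primes up to $x$.
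\end{cor}

Thus the size of the exceptional set in Theorem \ref{thmA} should be best possible.

A set $\{k_1,\dots,k_s\}$ of positive integers is \emph{admissible} if $X\prod_i(k_iX+1)$ has no fixed prime divisor. The Hardy--Littlewood conjecture implies that, for every admissible set and each $a=\pm1$,
\begin{equation}\label{HL}
\#\{q\le x \mid k_1q+a,\dots,k_sq+a\text{ are prime}\}\gg x/\log^{s+1}x
\end{equation}
for large $x$.

\begin{cor}\label{corB}
The following hold:
\begin{enumerate}[label=(\roman*)]
\item If $c>0$ and $\log c$ is irrational, then for every $A>0$ there is $\eps>0$ such that $|R(q)-c|<\eps$ for only $O(x/\log^Ax)$ primes $q\le x$.
\item Assuming \eqref{HL}, every point of $[0,\infty]$ is a limit point of $R(q)$, and every point of $[-\infty,1]$ is a limit point of $\gamma_q/\log q$.
\end{enumerate}
\end{cor}

Part (i) is an unconditional form of a result of Croot and Granville \cite{CG}. Part (ii) was proved in \cite{Gr} and \cite{FLM} with EH as an additional hypothesis.

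\begin{ntt}
The letters $p,q$ denote primes, and $a\in\{1,-1\}$. We write $P^-(n)$ for the least prime factor of $n$, with $P^-(1)=\infty$, and $V(z):=\prod_{p\le z}(1-1/p)$. The functions $\Lambda,\mu,\varphi,\tau$ have their usual meanings.
\end{ntt}

\section{Definitions and background}

\subsection{Sums over primes}
Let $w$ be either $w_1(t):=1/\log t$ or the constant function $w_2(t):=1/\log q$, and define
\begin{equation}\label{defT}
T_a(q,w):=\lim_{X\to\infty}\Bigg((q-1)\sum_{\substack{1<n\le X\\ n\equiv a\pmod q}}\frac{\Lambda(n)w(n)}{n}-\int_q^X w(t)\,\frac{dt}{t}\Bigg).
\end{equation}
For $\chi\ne\chi_0$, the Dirichlet series of $\log L(s,\chi)$ and $\frac{L'}{L}(s,\chi)$ converge at $s=1$. We also have
\[ \sum_{n\le X}\frac{\Lambda(n)}n=\log X-\gamma+o(1),\qquad \sum_{1<n\le X}\frac{\Lambda(n)}{n\log n}=\log\log X+\gamma+o(1). \]
Orthogonality of characters therefore gives
\begin{equation}\label{three}
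\begin{aligned}
\log R(q)&=\tfrac12\big(T_1(q,w_1)-T_{-1}(q,w_1)\big),\\
\gamma_q/\log q&=1-T_1(q,w_2)+O(1/q),\\
\log(e^\gamma\kappa_q\log q)&=T_1(q,w_1)+O(1/q).
\end{aligned}
\end{equation}

\subsection{Sieve estimates}
We use three standard facts; see \cite[Chapter 2]{HR} and \cite[Fundamental Lemma 6.3]{IK}.
\begin{enumerate}[label=\textbf{(S\arabic*)},leftmargin=*]
\item\label{S1} Let $2\le z\le Y$. If $c(p)\le\min(2,p-1)$ residue classes are removed modulo each $p\le z$, then $O\big(Y\prod_{p\le z}(1-c(p)/p)\big)$ integers of $[0,Y]$ remain.\smallskip

\item\label{S2} Let $2\le z\le D$. There are weights $\xi_d^\pm\in[-1,1]$, supported on squarefree $d\le D$ with all prime factors at most $z$, such that
\[ \sum_{d\mid n}\xi^-_d\le\one_{P^-(n)>z}\le\sum_{d\mid n}\xi_d^+,\qquad \sum_d\frac{\xi_d^\pm}{d}=V(z)\big(1+O(e^{-\log D/\log z})\big). \]

\item\label{S3} Let $(k_1,a_1),\dots,(k_r,a_r)$ be distinct pairs with $k_i\ge1$ and $a_i=\pm1$, and put $H:=\prod_ik_i\prod_{i<j}|a_jk_i-a_ik_j|$. The number of primes $q\le x$ with every $k_iq+a_i$ prime is $O_r\big((H/\varphi(H))^r\,x/\log^{r+1}x\big)$.
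\end{enumerate}

\subsection{The marked Type II estimate}\label{ssecII}
Let $x$ be large, and put
\[ L:=\log x,\qquad W:=\exp(L^{0.24}). \]
An integer $n$ is \emph{rough} if $P^-(n)>W$. Set
\[ \rho(n):=\frac{\one_{n\text{ rough}}}{V(W)},\qquad \alpha(m):=\one_{m\text{ prime}}-\frac{\rho(m)}{\log m}\quad(m>1). \]
For $0.1<b<0.2$, the \emph{band} of exponent $b$ is the set of primes in $[\exp(L^b),\exp(2L^b)]$. Let $\omega_b(h)$ be the number of its primes that divide $h$, and let $v_b=\log2+o(1)$ be the sum of the reciprocals of all its primes. To a tuple $\mathbf b=(b_1,\dots,b_J)$ of distinct exponents we attach the \emph{mark}
\[ \W_{\mathbf b}(h):=\prod_{i=1}^J\frac{2^{1-\omega_{b_i}(h)}\,\omega_{b_i}(h)}{v_{b_i}},\qquad\text{so that}\quad 0\le\W_{\mathbf b}(h)\ll_J1. \]

\begin{thm}[OpenAI; Hu--L\"u--Wang--Wu]\label{typeII}
Fix $a=\pm1$ and $\eta,C,D>0$. There is $J$ such that the following holds for every fixed tuple $\mathbf b$ of length $J$. Let $M,N\ge x^\eta$ with $MN\asymp x$, and let $I\subseteq[M,2M]$ be an interval. Let $\beta$ be supported on the rough integers of $[N,2N]$, with $|\beta|\le L^C$. Suppose that $|F|\le1$, and that $F(ph)=F(h)$ for all $h$ and all $p$ in the bands of $\mathbf b$. Then, uniformly in $M,N,I,\beta,F$,
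\[ \sum_{m\in I}\sum_r\alpha(m)\beta(r)F(mr-a)\W_{\mathbf b}(mr-a)\ll xL^{-D}. \]
\end{thm}

For $a=1$ this is \cite[Theorem 3.1]{OA}, with damping parameter $1/2$ and no twist $m^{iv}$. The extension to any fixed nonzero shift is the Type II lemma of \cite{HLWW}. The implied constant may depend on $\mathbf b$, but $J$ does not. Our statements about $\gamma_q$ and $\kappa_q$ need only the case $a=1$.

\section{On primes $\pm1\pmod q$ for almost all primes $q$}\label{secAP}
This section is devoted to the following substitute for EH.

\begin{prop}\label{propAP}
Fix $a=\pm1$, $0<\delta<\frac12$ and $\eps,A>0$. If $x$ is large and $x^{1/4}\le Q\le x^{1-\delta}$, then
\begin{equation}\label{eqAP}
\Bigg|\,q\sum_{\substack{x<p\le ex\\ p\equiv a\pmod q}}\frac{\log p}{p}-1\Bigg|\le\eps
\end{equation}
for all but at most $Q/\log^Ax$ primes $q\in(Q,2Q]$.
\end{prop}

We keep the notation of subsection \ref{ssecII}, and $q$ ranges over the primes of $(Q,2Q]$. A statement holds for \emph{nearly all} $q$ if, for every $A>0$, it fails for $O_A(QL^{-A})$ of them, uniformly in $Q$.

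\subsection{Two families of measures}
Write
\[ \av{f(n)}:=q\sum_{\substack{x<n\le ex\\ n\equiv a\pmod q}}\frac{f(n)}{n}. \]
By \ref{S2} with $D=x^{\delta/2}$ and partial summation, for $2\le z\le x^{\delta/4}$ we have
\begin{equation}\label{FL}
\av{\one_{P^-(n)>z}}=V(z)\big(1+O(e^{-\delta L/(2\log z)})\big)+O(x^{-\delta/2}).
\end{equation}
In particular $\av{\rho(n)}=1+o(1)$.

Only $O(x/W)$ rough integers $n\le ex$ fail to be squarefree, and each $n-a$ has at most four prime factors exceeding $Q$. Summing over $q$, we find that nearly all $q$ satisfy
\begin{equation}\label{sqf}
\av{\one_{n\text{ rough, not squarefree}}}\le L^{-2}.
\end{equation}

For $j\ge0$, let $\Delta_j$ be the simplex of points $u=(u_0,\dots,u_j)$ with $u_i\ge0$ and $\sum u_i=1$. Let $\lambda_j$ be the measure $du_1\cdots du_j$ on it, with $\lambda_0$ a unit mass. A factorization $n=n_0\cdots n_j$ defines the point $u_i=\log n_i/\log n$. We define positive measures $\sigma_j^q$ and $\nu_j^q$ on $\Delta_j$ by
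\begin{align*}
\int g\,d\sigma_j^q&:=\av{\frac{\rho(n)}{(\log n)^j}\sum_{n=n_0\cdots n_j}\Lambda(n_1)\cdots\Lambda(n_j)\,g(u)},\\
\int g\,d\nu_j^q&:=\av{\frac{1}{(\log n)^j}\sum_{n=p_0\cdots p_j}\log p_0\cdots\log p_j\;g(u)},
\end{align*}
where the factorizations are ordered. Inequality \eqref{eqAP} says that $\nu_0^q$ has mass close to $1$.

Each $\nu_j^q$ is invariant under permutations of the coordinates. The measures $\sigma_j^q$ are linked instead by the identity $\sum_{d\mid n}\Lambda(d)=\log n$, which gives
\begin{equation}\label{cons}
\int g(u_1,\dots,u_j)\,d\sigma^q_{j+1}=\int u_0\,g(u_1,\dots,u_j)\,d\sigma^q_j.
\end{equation}
The same identity shows that a single $n$ has total weight at most $\rho(n)$ in $\sigma_j^q$, and at most $\log n$ in $\nu_j^q$. So $\sigma_j^q$ has mass at most $1+o(1)$. Moreover, under \eqref{sqf}, the rough integers that are not squarefree contribute mass $O(1/L)$ to either measure.

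\subsection{Lemmas}
First we check that $\sigma_j^q$ has little mass near the boundary.

\begin{lem}\label{bdry}
Fix $j\ge1$ and $0<\eta<\delta^2/16$. If $q$ satisfies \eqref{sqf}, then
\[ \sigma_j^q\big(\{\min_i u_i<\eta\}\big)\ll_j\sqrt\eta+o(1). \]
\end{lem}
\begin{proof}
By \ref{S1} we have $\av{\rho(n)\one_{d\mid n}}\ll1/d$ for $d\le(ex)^{\sqrt\eta}$. Hence, for each $i\ge1$, the set $u_i\le\sqrt\eta$ has mass
\[ \ll\frac1L\sum_{d\le(ex)^{\sqrt\eta}}\frac{\Lambda(d)}{d}\ll\sqrt\eta. \]
It remains to treat the set where $u_0<\eta$ and $u_1,\dots,u_j>\sqrt\eta$, and we may assume that $n$ is squarefree. Then $n=n_0n'$, where $n_0\le(ex)^\eta$ is rough and $P^-(n')>x^{\sqrt\eta}$. The factorizations of a given $n'$ have total weight at most $1/V(W)$. Applying \ref{S1} to $n'$ in its class modulo $q$, we bound the mass by a constant times
\[ \frac{V(x^{\sqrt\eta})}{V(W)}\sum_{\substack{n_0\le(ex)^\eta\\ n_0\text{ rough}}}\frac1{n_0}\le\frac{V(x^{\sqrt\eta})}{V((ex)^\eta)}\ll\sqrt\eta.\qedhere \]
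\end{proof}

The next lemma will be used to remove the marks. Let $\mathcal B$ be the union of finitely many bands with fixed exponents. Let $\mathbf d$ be the random squarefree product in which each $p\in\mathcal B$ occurs independently with probability $1/(p-1)$.

\begin{lem}\label{marks}
Let $\psi(h)\ge0$ be bounded independently of $x$, and depend only on which primes of $\mathcal B$ divide $h$. For large $x$, every $q$, and $W\le z\le x^{\delta/4}$,
\[ \av{\one_{P^-(n)>z}\,\psi(n-a)}\ll V(z)\,\E\psi(\mathbf d)+L^{-2}, \]
with an absolute implied constant.
\end{lem}
\begin{proof}
Write $n=kq+a$, where $k\le Y:=3x/q$. Then $Y\ge x^\delta$ and $q/n\le3/Y$. Let $d$ be the product of the primes of $\mathcal B$ dividing $k$, so that $\psi(n-a)=\psi(d)$.

Fix $d\le x^{\delta/2}$. The integer $k/d$ avoids two classes modulo each $p\in\mathcal B$ with $p\nmid d$, and one class modulo each $p\le z$ outside $\mathcal B$. By \ref{S1}, the number of such $k$ is
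\[ \ll\frac Yd\prod_{\substack{p\le z\\ p\notin\mathcal B}}\Big(1-\frac1p\Big)\prod_{\substack{p\in\mathcal B\\ p\nmid d}}\Big(1-\frac2p\Big)=Y\,V(z)\,\mathbb P(\mathbf d=d). \]
Summing over $d$ gives the first term.

If $d>x^{\delta/2}$, then $k$ has at least $r:=\lfloor\sqrt L\rfloor$ prime factors in $\mathcal B$. There are at most $Y(\sum_{p\in\mathcal B}1/p)^r/r!=o(YL^{-2})$ such $k$.
\end{proof}

\begin{lem}\label{compare}
Fix $j\ge1$, $\eps>0$, and a real $C^1$ function $g$ on $\Delta_j$ that vanishes near the boundary. Then $|\int g\,d\nu_j^q-\int g\,d\sigma_j^q|\le\eps$ for nearly all $q$.
\end{lem}
\begin{proof}
Suppose that $g$ is supported in $\{\min u_i\ge\eta\}$, and put
\[ f(n):=\frac1{(\log n)^j}\sum_{n=mp_1\cdots p_j}\alpha(m)\log m\,\log p_1\cdots\log p_j\;g(u). \]
Under \eqref{sqf}, the difference in the lemma is $\av{f(n)}+O(1/L)$. Fix $A>0$, and take $J$ from Theorem \ref{typeII} with parameters $\eta/2$, $C=2$ and $D=2A+4$.

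\step{1} For every fixed $\mathbf b$ of length $J$,
\begin{equation}\label{marked}
\sum_q\big|\av{f(n)\W_{\mathbf b}(n-a)}\big|\ll QL^{-A-1}.
\end{equation}

Let $c_q$ be the sign of the bracket for the modulus $q$. Let $F(h)$ be $(8Q)^{-1}\sum_{q\mid h}c_qq$, truncated to $[-1,1]$. The truncation has no effect for $h\le ex+1$, and $F$ is invariant under multiplication by band primes. The left side of \eqref{marked} equals
\begin{equation}\label{unfold}
8Q\sum_{x<n\le ex}\frac{f(n)}nF(n-a)\W_{\mathbf b}(n-a).
\end{equation}
Write $n=mr$ with $r=p_1\cdots p_j$. Cover $x^\eta\le m\le ex$ by $O(L^{A+3})$ consecutive intervals $I=[M,M(1+L^{-A-2}))$ with $M\ge x^\eta$. On each interval, replace $m$ by $M$ in the condition $x<mr\le ex$ and in the smooth factor
\[ \frac{g(u)\log m}{mr\,(\log mr)^j}. \]
This factor changes by $O(L^{-j-A-1}/x)$, and the condition is affected for only $O(xL^{-A-2})$ values of $n$. We have $|\alpha(m)|\le1$, and the products $\log p_1\cdots\log p_j$ attached to a given $n$ sum to $O(L^j)$. So the sum in \eqref{unfold} changes by $O(L^{-A-1})$ in total.

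Each interval now contributes
\[ \frac1x\sum_{m\in I}\sum_r\alpha(m)\beta(r)F(mr-a)\W_{\mathbf b}(mr-a), \]
where $\beta(r)\ll L$ is supported on rough integers $r\ge x^\eta$ in $(x/M,ex/M]$. After splitting this range into two dyadic pieces, Theorem \ref{typeII} bounds the contribution by $O(L^{-2A-4})$. Summing over the intervals proves \eqref{marked}.

\step{2} $|\av{f(n)}|\le\eps/2$ for all but $O(QL^{-A})$ primes $q$.\smallskip

As in \cite{OA}, we average over many marks. Choose tuples $\mathbf b^{(1)},\dots,\mathbf b^{(B)}$ of length $J$ with all $BJ$ exponents distinct. For large $x$ their bands are disjoint, and we let $\mathcal B$ be the union. Put
\[ \overline\W(h):=\frac1B\sum_{l=1}^B\frac{\W_{\mathbf b^{(l)}}(h)}{\E\W_{\mathbf b^{(l)}}(\mathbf d)}. \]
The probability that $\mathbf d$ has exactly one prime factor in a given band tends to $\frac12\log2$, so the denominators are $\gg_J1$. At $h=\mathbf d$ the summands are independent, have mean $1$, and are $O_J(1)$. Hence $\E|\overline\W(\mathbf d)-1|\ll_JB^{-1/2}$.

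With $z:=x^{\min(\eta,\delta)/4}$ we have $|f(n)|\ll_gL\one_{P^-(n)>z}+\rho(n)$. Applying Lemma \ref{marks} to $\psi=|\overline\W-1|$, once at $z$ and once at $W$, gives
\[ \av{f(n)}-\av{f(n)\overline\W(n-a)}\ll_{g,\delta,J}B^{-1/2}+L^{-1}. \]
Since $J$ does not depend on the exponents, we may fix $B$ so large that this difference is at most $\eps/4$ in absolute value. By \eqref{marked}, the second bracket is $O(1/L)$ for all but $O(QL^{-A})$ primes $q$. As $A$ was arbitrary, the lemma follows.
\end{proof}

Lemma \ref{compare} transfers the symmetry of $\nu_j^q$ to $\sigma_j^q$. Together with \eqref{cons}, this leaves only one possible limit.

\begin{lem}[Symmetry lemma]\label{symlem}
For $j\ge0$, let $\sigma_j$ be a finite measure on $\Delta_j$ that is invariant under all permutations of the coordinates. Suppose that $\sigma_0$ has mass $1$, and that the $\sigma_j$ satisfy \eqref{cons} for all polynomials $g$. Then $\sigma_j=\lambda_j$ for every $j$.
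\end{lem}
\begin{proof}
For a tuple $\mathbf k=(k_0,\dots,k_j)$ of nonnegative integers, put $m(\mathbf k):=\int\prod_iu_i^{k_i}\,d\sigma_j$. This is symmetric in the $k_i$, and $m(0)=1$. Write $\mathbf e_i$ for the unit vectors. From $\sum u_i=1$ and \eqref{cons} we get
\begin{align}
m(\mathbf k)&=\sum_{i=0}^jm(\mathbf k+\mathbf e_i),\label{R1}\\
m(1,k_1,\dots,k_j)&=m(0,k_1,\dots,k_j,0).\label{R2}
\end{align}
The moments $\prod_ik_i!/(j+\sum_ik_i)!$ of $\lambda_j$ have all these properties. A measure on a simplex is determined by its moments, so it suffices to show that the properties determine $m$.

Let $0^j$ denote a string of $j$ zeros. By \eqref{R2}, \eqref{R1} and symmetry,
\[ m(0^{j+2})=m(1,0^j)=\frac{m(0^{j+1})}{j+1}, \]
which determines the moments of degree $0$. We now use induction on the degree $t=\sum k_i$, for all $j$ at once, and for fixed $t$ on the least positive entry of $\mathbf k$. By symmetry we may assume that this entry is $k_0$. If $k_0=1$, then \eqref{R2} lowers the degree. If $k_0\ge2$, then \eqref{R1} gives
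\[ m(\mathbf k)=m(\mathbf k-\mathbf e_0)-\sum_{i=1}^jm(\mathbf k-\mathbf e_0+\mathbf e_i). \]
The first tuple on the right has degree $t-1$. The others have degree $t$ and contain the positive entry $k_0-1$. All are therefore already determined.
\end{proof}

\begin{xrem}
The $\lambda_j$ are the size-biased correlation measures of the Poisson--Dirichlet law with parameter one, so the lemma characterizes that law. Size-biased sampling of prime factors is used by Donnelly and Grimmett \cite{DG}, and also in \cite{OA}.
\end{xrem}

\subsection{Proof of Proposition \ref{propAP}}
Suppose that the proposition fails for some $\eps$ and $A$. Then there is a sequence of pairs $(x,Q)$, with $x\to\infty$, for which more than $QL^{-A}$ primes violate \eqref{eqAP}.

For each $j,h\ge1$, choose a countable uniformly dense set among the $C^1$ functions on $\Delta_j$ supported in $\{\min u_i\ge1/h\}$. Condition \eqref{sqf} and any finite number of instances of Lemma \ref{compare} exclude only $O(QL^{-A-1})$ primes. By a diagonal argument, we obtain a sequence of triples $(x,Q,q)$ that violate \eqref{eqAP}, satisfy \eqref{sqf}, and have
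\begin{equation}\label{close}
\int g\,d\nu_j^q-\int g\,d\sigma_j^q\longrightarrow0
\end{equation}
for every chosen $g$. By \eqref{FL}, the measures $\nu_j^q$ are bounded on each set $\{\min u_i\ge1/h\}$. So \eqref{close} extends to every continuous $g$ that vanishes near the boundary.

Pass to a subsequence along which each $\sigma_j^q$ converges weakly, say to $\sigma_j$. The limits satisfy \eqref{cons}, and $\sigma_0$ has mass $1$. For $j\ge1$, Lemma \ref{bdry} shows that $\sigma_j$ gives no mass to the boundary, and \eqref{close} shows that it is symmetric in the interior. Lemma \ref{symlem} now gives $\sigma_j=\lambda_j$. Consequently, for $j\ge1$,
\begin{equation}\label{nulim}
\int g\,d\nu_j^q\longrightarrow\int g\,d\lambda_j
\end{equation}
whenever $g$ is bounded, vanishes near the boundary, and is continuous $\lambda_j$-almost everywhere.

It remains to recover the case $j=0$. Fix $0<\eta<\delta/5$ and put
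\[ g_j(u):=\frac{\one_{\min u_i>\eta}}{(j+1)!\,u_0\cdots u_j}. \]
Sorting squarefree integers by their number of prime factors, and using \eqref{sqf}, we obtain
\[ \av{\one_{P^-(n)>n^\eta}\log n}=\nu_0^q(\Delta_0)+\sum_{1\le j<1/\eta}\int g_j\,d\nu_j^q+o(1). \]
We estimate the left side by \eqref{FL} at $z=x^\eta$ and $z=(ex)^\eta$, together with Mertens' theorem. With \eqref{nulim}, this yields
\begin{equation}\label{extract}
\nu_0^q(\Delta_0)+\sum_{1\le j<1/\eta}\int g_j\,d\lambda_j=\frac{e^{-\gamma}}{\eta}\big(1+O(e^{-\delta/(3\eta)})\big)+o(1).
\end{equation}
The same computation applies with the modulus $1$ in place of $q$. There the prime number theorem supplies both \eqref{nulim} and $\nu_0^1(\Delta_0)\to1$. Subtracting the two instances of \eqref{extract}, we get
\[ \limsup|\nu_0^q(\Delta_0)-1|\ll\eta^{-1}e^{-\delta/(3\eta)}. \]
Letting $\eta\to0$ gives $\nu_0^q(\Delta_0)\to1$, which contradicts the choice of the primes $q$.\hfill$\square$

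\section{From primes in progressions to $R(q)$ and $\gamma_q$}
From now on $Q$ is large, $q\in(Q,2Q]$, and $L:=\log Q$.

\subsection{Small multipliers}
Proposition \ref{propAP} does not cover the primes $kq+a$ with $k\le Q^\delta$, for which we need two upper bounds. The first is a sieve argument of the kind used in \cite{Gr,CG}.

\begin{lem}\label{cluster}
Given $\eps,A>0$, there is $K$ such that, for every fixed $C>0$, all but $O(QL^{-A})$ primes $q$ satisfy
\[ \sum_{\substack{K<k\le L^C\\ kq+a\textnormal{ prime}}}\frac1k\le\eps. \]
\end{lem}
\begin{proof}
Take $r:=\lceil A\rceil$ and $K:=2r/\eps$. If the sum exceeds $\eps$, then the sum of $1/(k_1\cdots k_r)$ over ordered $r$-tuples of distinct such $k$ is at least $(\eps-r/K)^r=(\eps/2)^r$. By \ref{S3}, each tuple occurs for $O(QL^{-r-1}(\log L)^r)$ primes $q$. Summing over the tuples, the number of exceptions is $O(QL^{-r-1}(\log L)^{2r})$.
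\end{proof}

The second is a form of Hooley's Brun--Titchmarsh theorem on average \cite{Ho}, which was also used in \cite{MP}. We include a short proof.

\begin{lem}\label{hooley}
Let $Y\ge1$. For all but $O(QL^7/Y)$ primes $q$, the number of $k\in(Y,2Y]$ with $kq+a$ prime is $O(Y/L)$. Both constants are absolute.
\end{lem}
\begin{proof}
Take the weights $\xi_d^+$ of \ref{S2} with $z=D=Q^{1/4}$. Put
\[ r_d(t):=\#\{Y<k\le2Y\mid k\equiv t\pmod d\}-Y/d, \]
so that $|r_d(t)|\le1$. The number in question is at most $O(Y/L)+E(q)$, where
\[ E(n):=\sum_{(d,n)=1}\xi_d^+\,r_d(-a\bar n) \]
and $\bar n$ is the inverse of $n$ modulo $d$. We bound the mean square of $E$ over all integers in $(Q,2Q]$. By periodicity,
\[ \sum_{Q<n\le2Q}E(n)^2\le Q\sum_{d_1,d_2\le D}|C(d_1,d_2)|+O(D^4), \]
where the $d_i$ are squarefree and $C(d_1,d_2)$ is the mean of $r_{d_1}(t)r_{d_2}(t)$ over the units $t$ modulo $[d_1,d_2]$.

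Write $d_i=ge_i$ with $g=(d_1,d_2)$. Given $t$ modulo $g$, the two factors are independent, and the conditional mean of $r_{d_i}(t)$ is
\[ \frac1{\varphi(e_i)}\sum_{f\mid e_i}\mu(f)\Big(\#\{Y<k\le2Y\mid k\equiv t\pmod g,\ f\mid k\}-\frac Y{fg}\Big). \]
Each expression in parentheses has absolute value at most $1$, and its absolute values sum to at most $3Y$ as $t$ runs modulo $g$. Hence
\[ |C(d_1,d_2)|\le\frac{3Y}{\varphi(g)}\,\frac{\tau(e_1)\tau(e_2)}{\varphi(e_1)\varphi(e_2)}. \]
It follows that $\sum_nE(n)^2\ll QYL^5$, so $|E(q)|>Y/L$ for only $O(QL^7/Y)$ primes $q$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Fix $0<\delta<\frac12$ and $A>0$. We will show that, for both choices of $a$ and of $w$,
\begin{equation}\label{goal}
T_a(q,w)=S_a(q)+O(\delta)
\end{equation}
for all but $O_{\delta,A}(QL^{-A})$ primes $q$, with an absolute constant in \eqref{goal}. In each step below we discard a set of primes of this size. Put $x_i:=e^iQ^{1+\delta}$ and $I:=\lceil2L\rceil$.

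\step{1} Proper prime powers contribute $o(1)$ to \eqref{defT}.\smallskip

The integer $p^m-a$ has $O(\log p^m)$ prime factors. So the sum of these contributions over $q$ is
\[ \ll Q\sum_{\substack{p^m\ge Q-1\\ m\ge2}}\frac{(\log p^m)^2}{p^m}\ll Q^{1/2}L^2, \]
and only $O(Q^{1/2}L^3)$ of them exceed $1/L$.

\step{2} The range up to $x_0$ contributes $S_a(q)+O(\delta)$.\smallskip

The integral over $[q,x_0]$ is $O(\delta)$. A prime $p=kq+a\le x_0$ has $k\le2Q^\delta$ and contributes $O(1/k)$. If $k\le\log q$, it contributes $k^{-1}(1+O(\log L/L))$, so these primes give $S_a(q)+o(1)$.

By Lemma \ref{cluster}, the primes with $\log q<k\le L^{A+8}$ give $O(\delta)$. The remaining $k$ lie in $O(\delta L)$ dyadic intervals $(Y,2Y]$ with $Y\ge L^{A+8}$. By Lemma \ref{hooley}, each of these intervals gives $O(1/L)$.

\step{3} The range $(x_0,x_I]$ contributes $O(\delta)$.\smallskip

For $0\le i<I$ we have $x_i^{1/4}\le Q\le x_i^{1-\delta/2}$. Apply Proposition \ref{propAP} at each $x_i$, with tolerance $\delta$ and exponent $A+1$. On $(x_i,x_{i+1}]$ we have $w(t)=w(x_i)(1+O(1/L))$ and $w(x_i)\ll1/L$. So the sum over primes and the integral differ there by $O(\delta/L)$, and there are $O(L)$ such intervals.

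\step{4} The range beyond $x_I$ contributes $o(1)$.\smallskip

Let $E_q(t):=(q-1)\sum_{p\le t,\ p\equiv a\pmod q}\log p-t$. By partial summation, the contribution is
\[ \ll\frac{|E_q(x_I)|}{x_I}+\int_{x_I}^\infty\frac{|E_q(t)|}{t^2}\,dt. \]
Since $x_I\ge Q^3$, the Bombieri--Vinogradov theorem \cite[Theorem 17.1]{IK} gives $\sum_q|E_q(t)|\ll Qt/(\log t)^{A+2}$ for $t\ge x_I$. Hence the contributions sum to $O(QL^{-A-1})$ in absolute value, and only $O(QL^{-A})$ of them exceed $1/L$. This proves \eqref{goal}.

\medskip
Let $\mathcal E_m$ be the set of primes for which $|T_a(q,w)-S_a(q)|>1/m$ for some $a$ and $w$. These sets increase with $m$, and each is thin by \eqref{goal}. Choose $y_1<y_2<\cdots$ tending to infinity so that $\mathcal E_m$ has at most $x/\log^mx$ elements up to $x$ whenever $x\ge y_m$. Then $\bigcup_m\mathcal E_m\cap(y_m,y_{m+1}]$ is thin, and $T_a(q,w)=S_a(q)+o(1)$ outside it. The theorem follows from \eqref{three}.\hfill$\square$

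\subsection{Proofs of Theorem \ref{thmA} and the corollaries}
Write $S_a(q;K)$ for the sum of $1/k$ over $1\le k\le K$ with $kq+a$ prime. Theorem \ref{thmB} and Lemma \ref{cluster} together give the following:

\begin{enumerate}[label=$(\ast)$,leftmargin=*]
\item For all $\eps,A>0$ and every sufficiently large fixed $K$, the three formulas of Theorem \ref{thmB} hold with $S_a(q;K)$ in place of $S_a(q)$, and with errors at most $\eps$, for all but $O(x/\log^Ax)$ primes $q\le x$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply $(\ast)$ with $A=2$ and a sufficiently small tolerance. By \ref{S3}, both $S_1(q;K)$ and $S_{-1}(q;K)$ vanish for all but $O_K(x/\log^2x)$ primes $q\le x$. The last assertion follows by letting $\eps$ tend to $0$ sufficiently slowly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
If $q>3$ and $2q+1$ are prime, then $3\mid2q-1$. So $kq-1$ can be prime only for even $k\ge4$. Apply $(\ast)$ with $\eps=1/48$ and $A=5$. By \ref{S3}, only $O(x/\log^5x)$ Sophie Germain primes $q\le x$ have $kq-1$ prime for three values of $k\le K$. The remaining ones satisfy
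\[ \log R(q)\ge\frac12\Big(\frac12-\frac14-\frac16\Big)-\frac1{48}=\frac1{48}>\log1.02.\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
For (i), let $r:=\lceil A\rceil$, and let $\Sigma$ be the set of sums of $r$ elements of $\{0\}\cup\{\pm\frac1{2k}\mid k\ge1\}$. This is a compact set of rational numbers, so its distance $d$ from $\log c$ is positive. Apply $(\ast)$ with tolerance $d/2$. By \ref{S3}, all but $O(x/\log^Ax)$ primes $q\le x$ have fewer than $r$ primes among the numbers $kq\pm1$ with $k\le K$. Outside both exceptional sets, $\log R(q)$ is within $d/2$ of $\Sigma$, and hence at least $d/2$ away from $\log c$.

For (ii), fix an admissible set $\{k_1,\dots,k_s\}$, a sign $a$, and $\eps>0$, and put $t:=\sum_i1/k_i$. Apply $(\ast)$ with $A=s+2$ and $K\ge\max k_i$. Among the primes counted in \eqref{HL}, only $O(x/\log^{s+2}x)$ have a further prime $kq\pm1$ with $k\le K$. So infinitely many primes satisfy the formulas in $(\ast)$ with $S_a(q;K)=t$ and $S_{-a}(q;K)=0$. Thus $e^{\pm t/2}$ are limit points of $R(q)$, and $1-t$ is a limit point of $\gamma_q/\log q$. Granville \cite{Gr} proved that the values $t$ arising from admissible sets are dense in $[0,\infty)$, which finishes the proof.
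\end{proof}

\end{document}
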